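\documentclass[letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[1]{itemsep=0pt}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\PM}{pm}
\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks[1]

\title{Highly connected regular graphs with the maximum number of perfect matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  For every $k\ge3$ and every sufficiently large $d$, the exact exponential
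  growth rate of the maximum number of perfect matchings in a $k$-connected
  $d$-regular graph is determined. For $k=3,4$ and large orders divisible by
  $2d$, the maximum itself and the unique extremal graph are found. This is the
  analogue in large degree of a conjecture of Horak and Kim on cubic graphs.

  The cost of connectivity is also determined asymptotically in the whole range
  $3\le k\le d$. It is given by a Bessel function, and for $k=d$ it amounts to a
  factor of $0.645\ldots$ for every $2d$ vertices. The proofs rest on a
  stability theorem for the Br\`egman--Minc inequality.
\end{abstract}

\tableofcontents

\section{Introduction}

How many perfect matchings can a regular graph have, and how many of them must
be given up if the graph is to be well connected? All graphs in this paper are
simple unless stated otherwise, and $\PM(G)$ denotes the number of perfect
matchings of $G$. The first question is answered by the following theorem. It is
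due to Br\`egman for bipartite graphs and to Kahn and Lov\'asz in general; a
short proof was given by Alon and Friedland.

\begin{theorem}[Br\`egman \cite{Bre73}, Kahn--Lov\'asz, Alon--Friedland \cite{AF08}] \label{thm:KL}
  Every graph $G$ without isolated vertices satisfies
  \[
    \PM(G)\le\prod_{v}\bigl((\deg v)!\bigr)^{1/(2\deg v)}.
  \]
  In particular, a $d$-regular graph on $2n$ vertices has at most $(d!)^{n/d}$
  perfect matchings, with equality only for disjoint copies of $K_{d,d}$.
\end{theorem}

The second question was taken up for cubic graphs by Horak and Kim \cite{HK22}.
They solved it for connected graphs and conjectured the answer for $3$-connected
graphs. The conjecture was recently proved by Li, Sun and Cui \cite{LSC26}.

\begin{theorem}[Horak--Kim \cite{HK22}, Li--Sun--Cui \cite{LSC26}] \label{thm:cubic}
  Let $G$ be a connected cubic graph on $2n\ge12$ vertices, and let $f_n$ be the
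  Fibonacci numbers. Then $\PM(G)\le4f_{n-1}$. If $G$ is $3$-connected, then
  $\PM(G)\le f_n+2f_{n-1}+2$, with equality only for the bipartite circular or
  M\"obius ladder.
\end{theorem}

Both proofs use local reductions that are special to degree three. In large
degree, Anwar \cite{Anw26} has described the extremal regular graphs for certain
orders not divisible by $2d$, with no connectivity requirement. We know of no
earlier result on the extremal $3$-connected graphs of any degree $d\ge4$.

We show that in large degree the role of the ladder is played by a cyclic cover
$L_{d,j}(m)$ of $K_{d,d}$. It has $2dm$ vertices and is
$\min(2j,d)$-connected; see Section~\ref{sec:maximal}.

\begin{theorem} \label{AA}
  Let $d$ be sufficiently large, and let $m$ be sufficiently large in terms of
  $d$. Every $3$-edge-connected $d$-regular graph $G$ on $2dm$ vertices satisfies
  \[
    \PM(G)\le\bigl((d-2)!\bigr)^m\bigl(\alpha^m+\beta^m+2(d-2)^m\bigr),
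  \]
  where $\alpha>\beta$ are the roots of $x^2-(d^2-3d+4)x-(d-2)$. Equality holds
  if and only if $G$ is isomorphic to the $4$-connected graph $L_{d,2}(m)$.
\end{theorem}

For $d=3$ this formula gives $f_{3m}+2f_{3m-1}+2$, and $L_{3,2}(m)$ is the ladder
of Theorem~\ref{thm:cubic}. For higher connectivity, $(d-2)!\,\alpha$ is replaced
by the largest eigenvalue $\lambda_{d,j}$ of an explicit integer matrix of order
$2^j$, also defined in Section~\ref{sec:maximal}.

\begin{theorem} \label{BB}
  Let $k\ge3$ and $j=\lceil k/2\rceil$, and let $d$ be sufficiently large in
  terms of $k$. As $n\to\infty$, every $k$-edge-connected $d$-regular graph $G$
  on $2n$ vertices satisfies
  \[
    \PM(G)\le(1+o(1))\,\lambda_{d,j}^{\,n/d}.
  \]
  The $k$-connected graphs $L_{d,j}(m)$ have $(1+o(1))\lambda_{d,j}^m$ perfect
  matchings.
\end{theorem}

Next we allow $k$ to grow with $d$. Put
\[
  \Lambda_{d,k}=\limsup_{n\to\infty}\ \max_G\ \PM(G)^{d/n},
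\]
where $G$ ranges over the $k$-connected $d$-regular graphs on $2n$ vertices.
Define
\[
  \psi(x)=-\log\int_0^{2\pi}e^{-x(1-\cos\theta)}\,\frac{d\theta}{2\pi}
  =x-\log I_0(x),\qquad I_0(x)=\sum_{s\ge0}\frac{(x/2)^{2s}}{(s!)^2}.
\]

\begin{theorem} \label{CC}
  As $d\to\infty$, uniformly for $3\le k\le d$,
  \[
    \log\frac{d!}{\Lambda_{d,k}}=(1+o(1))\,\psi\Bigl(\frac{\lceil k/2\rceil}{d}\Bigr).
  \]
  In particular, $\Lambda_{d,d}/d!\to e^{-1/2}I_0(1/2)=0.645\ldots$.
\end{theorem}

All three results depend on a stability theorem. For a vertex set $C$, let
$\partial C$ be the set of edges with exactly one end in $C$. For a $d$-regular
graph $H$ on $2n$ vertices, define the \textbf{deficit}
\[
  \Delta(H)=\frac nd\log d!-\log\PM(H).
\]

\begin{theorem} \label{DD}
  For every $\eps>0$ there is $c>0$ such that the following holds for all large
  $d$. The vertex set of every $d$-regular bipartite graph $H$ has a partition
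  $U,C_1,\dots,C_N$ with $(2-\eps)d\le|C_i|\le(2+\eps)d$ and
  \[
    \Delta(H)\ge c\,\biggl(\sum_{i=1}^N\log\Bigl(1+\frac{|\partial C_i|}{d}\Bigr)
    +|U|\,\frac{\log d}{d}\biggr).
  \]
\end{theorem}

The weight of a vertex of $U$ has the right order, because Schrijver's lower
bound \cite{Sch98} gives $\Delta(H)=O(n\log d/d)$ for every such $H$. The graphs
$L_{d,j}(m)$ show that the dependence on $|\partial C_i|$ has the right order
when $|\partial C_i|\le d$.

\begin{remark}
  The proof of Theorem~\ref{DD} measures the loss in Radhakrishnan's entropy
  proof \cite{Rad97} of Br\`egman's theorem. That proof was used by Christoph et
  al.\ \cite{CDGHMM} to study random cycle-factors. Narang and Perkins
  \cite{NP26} use a related entropy argument to prove stability for the Bethe
  approximation of the permanent.
\end{remark}

Our methods do not reach small degrees, and they do not give the exact value of
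$\Lambda_{d,k}$ when $k$ is comparable to $d$. We expect the same graphs to be
optimal in the latter range.

\begin{conjecture}
  If $d$ is large, then $\Lambda_{d,k}=\lambda_{d,\lceil k/2\rceil}$ for all
  $3\le k\le d$.
\end{conjecture}

\section{The maximal graphs} \label{sec:maximal}

\begin{definition}
  Let $d,m\ge3$ and $2\le j\le d$. For each $t\in\mathbb Z_m$ take a copy of
  $K_{d,d}$ with classes $a_1^t,\dots,a_d^t$ and $b_1^t,\dots,b_d^t$. For
  $1\le i\le j$, replace the edge $a_i^tb_i^t$ by $a_i^tb_i^{t+1}$ if $i$ is odd,
  and by $a_i^tb_i^{t-1}$ if $i$ is even. The resulting graph is $L_{d,j}(m)$.
  The $j$ edges between two consecutive copies form a \textbf{link}.
\end{definition}

Let $D(p,r)$ be the number of permutations of $\{1,\dots,p\}$ with no fixed point
in $\{1,\dots,r\}$. For $S,S'\subseteq\{1,\dots,j\}$ put
\[
  T_{S,S'}=\begin{cases}
    D\bigl(d-\tfrac12(|S|+|S'|),\ j-|S\cup S'|\bigr)
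      &\text{if }\sum_{i\in S}(-1)^i=\sum_{i\in S'}(-1)^i,\\
    0&\text{otherwise.}
  \end{cases}
\]
We define $\lambda_{d,j}$ to be the largest eigenvalue of the symmetric matrix $T$.

\begin{proposition} \label{prop:ladder}\quad
  \begin{enumerate}[label=(\roman*)]
    \item The graph $L_{d,j}(m)$ is $d$-regular and $\min(2j,d)$-connected.
    \item We have $\PM(L_{d,j}(m))=\tr T^m$. For $j=2$ this is the number in
      Theorem~\ref{AA}.
    \item As $d\to\infty$, we have $\log(d!/\lambda_{d,j})\le(1+o(1))\psi(j/d)$
      uniformly in $j$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  (i) Delete fewer than $\min(2j,d)$ vertices. Each copy contains $K_{d,d}$ minus
  a perfect matching, which is $(d-1)$-connected. Suppose first that no copy
  loses $d-1$ vertices. Then every copy stays connected, and at most one link
  loses all its edges, so the graph stays connected. Otherwise all deleted
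  vertices lie in one copy, and it suffices to show that each remaining component
  of this copy meets a link. A component that does not contains, say, a vertex
  $a_i$ with $i>j$. It then also contains a vertex $b_{i'}$ with $i'>j$. Hence all
  of $a_1,b_1,\dots,a_j,b_j$ were deleted, a contradiction.

  (ii) If a matching uses the edges indexed by $S$ and $S'$ in the two links at a
  copy, it can be completed inside that copy in $T_{S,S'}$ ways. For $j=2$, the
  matrix $T/(d-2)!$ is the direct sum of
  $\bigl(\begin{smallmatrix}d^2-3d+3&d-1\\d-1&1\end{smallmatrix}\bigr)$ and two
  copies of $(d-2)$.

  (iii) Take a permutation counted by $D(p,r)$ that fixes $r+1$. Exchanging the
  value at $r+1$ with any other value gives a permutation counted by $D(p,r+1)$,
  from which the original can be recovered. Thus $D(p,r+1)\ge(1-1/p)D(p,r)$, and
  $D(p,r)\ge p!(1-1/p)^r$. Restrict $T$ to the sets with $s$ odd and $s$ even
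  elements, $s\le d^{1/3}$. This submatrix dominates the rank one matrix with
  entries $d!\,e^{-(1+o(1))j/d}d^{-s-s'}$. Therefore
  \[
    \lambda_{d,j}\ge d!\,e^{-(1+o(1))j/d}\sum_{s\le d^{1/3}}
    \binom{\lceil j/2\rceil}{s}\binom{\lfloor j/2\rfloor}{s}d^{-2s}.
  \]
  Passing to a subsequence, assume that $j/d\to x$. If $x>0$, the sum tends to
  $I_0(x)$. If $x=0$, the sum is at least $1$ and $\psi(j/d)\sim j/d$.
\end{proof}

\section{Proof of Theorem~\ref{DD}} \label{sec:stability}

In this section $H$ is a $d$-regular bipartite graph. The vertices of its two
classes are called \textbf{rows} and \textbf{columns}, and are denoted by $x$ and
$y$ respectively. We fix a sufficiently small $\delta>0$ and take $d$ large in
terms of $\delta$. The constants implicit in $O(\cdot)$ are absolute.

Put $s_{yy'}=|N(y)\cap N(y')|/d^2$, so that $s_{yy'}\le1/d$ and
$\sum_{y'}s_{yy'}=1$. Call a column $y$ \textbf{tight} if
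$d\sum_{y'}s_{yy'}^2\ge1-\delta^2$, and \textbf{loose} otherwise. For a vertex
set $C$ write $\mu_C=|\partial C|/d$.

\begin{lemma} \label{lem:blocks}
  There are disjoint vertex sets, called \textbf{blocks}, which cover all tight
  columns and have the following properties.
  \begin{enumerate}[label=(\roman*)]
    \item A block $C$ has $(1+O(\delta))d$ vertices in each class, and
      $\mu_C\le16\delta d$.
    \item A vertex has more than $2d/3$ neighbors in a block $C$ if and only if
      it lies in $C$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The function $\rho(y,y')=1-ds_{yy'}=|N(y)\setminus N(y')|/d$ is a pseudometric
  on the columns, and a ball of radius $r<1$ has at most $d/(1-r)$ elements. If
  $y$ is tight, then $\sum_{y'}s_{yy'}\rho(y,y')\le\delta^2$. So the weights
  $s_{yy'}$ in the ball of radius $\delta$ about $y$ sum to at least $1-\delta$,
  and this ball has at least $(1-\delta)d$ elements. If two tight columns are at
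  distance at most $1/4$, their $\delta$-balls lie in a ball of radius
  $1/4+\delta$ and must therefore meet. The distance is then at most $2\delta$.

  Choose a maximal set of tight columns at pairwise distance more than $1/4$. The
  balls of radius $2\delta$ about them are disjoint and cover all tight columns.
  Let $B$ be such a ball, with center $y$. Then
  \[
    |\partial(N(y)\cup B)|\le\delta d^2+2\delta d|B|\le4\delta d^2.
  \]
  Let $A$ be the set of rows with more than $2d/3$ neighbors in $B$. Each row of
  $A\triangle N(y)$ meets at least $d/3$ edges of this boundary, so
  $|A\triangle N(y)|\le12\delta d$. Hence $|\partial(A\cup B)|\le16\delta d^2$,
  and each vertex of $A\cup B$ has more than $2d/3$ neighbors in $A\cup B$.

  The sets $A\cup B$ are disjoint. As long as a vertex outside one of them has
  more than $2d/3$ neighbors in it, add the vertex to that set. Such a vertex
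  cannot belong to any of the other sets. Each addition decreases the boundary by
  more than $d/3$, so each set gains at most $48\delta d$ vertices.
\end{proof}

We now express the deficit as a relative entropy. Let $M$ be a uniformly random
perfect matching, viewed as a bijection from rows to columns. Give the rows
independent uniform labels $\tau_x\in[0,1]$, and expose the values $M(x)$ in
decreasing order of $\tau_x$. At time $t$ the set of unexposed rows is
$R=\{x:\tau_x\le t\}$. Put $\ell_x=|N(x)\cap M(R)|$. For an edge $xy$ with
$x\in R$ and $y\in M(R)$, define
\[
  \pi_{xy}=\Prob\bigl(M(x)=y\bigm|R\text{ and the values of $M$ outside }R\bigr),
  \qquad\sigma_{xy}=\frac1{\ell_x}.
\]
On all other edges let $\pi$ and $\sigma$ vanish. For an edge set $F$ we write
$\pi(F)$ and $\sigma(F)$ for the sums over $F$.

For a function $\Phi$ of $M$ and $R$, put
$\langle\Phi\rangle=\int_0^1\E\,\Phi\,dt/t$. If $\Phi=\sum_{x\in R}\phi_x$, then
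$\langle\Phi\rangle$ is the sum over all rows $x$ of the expectation of $\phi_x$
at time $\tau_x$. Given $M$, the value of $\ell_x$ at time $\tau_x$ is uniform on
$\{1,\dots,d\}$. The chain rule for entropy therefore gives
\[
  \Delta(H)=\Bigl\langle\sum_e\pi_e\log\frac{\pi_e}{\sigma_e}\Bigr\rangle.
\]
Let $h(a,b)=(\sqrt a-\sqrt b)^2$ and
$\Delta_F=\langle\sum_{e\in F}h(\pi_e,\sigma_e)\rangle$. At each row, the
relative entropy is at least the sum of the $h(\pi_e,\sigma_e)$. Hence
\begin{equation} \label{eq:split}
  \Delta(H)\ge\sum_y\Delta_{\partial y},\qquad
  2\Delta(H)\ge\sum_{\text{blocks }C}\Delta_{\partial C}.
\end{equation}
By the Cauchy--Schwarz inequality, $h$ is subadditive under sums and integrals.

We use two elementary estimates. Fix $M$ and $t\le1/2$ with $\kappa:=td\ge1$. The
variables $r_x=\one_R(x)-t$ are independent with mean zero. Conditioned on $x$
and at most one other given row lying in $R$, the variable $\ell_x$ is $i$ plus a
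binomial variable with $d-i$ trials, where $i\in\{1,2\}$. So
$\E(\ell_x-\kappa)^4=O(\kappa^2)$ and $\E\,\ell_x^{-2}=O(\kappa^{-2})$ under this
conditioning, which gives
\begin{equation} \label{eq:binomial}
  \E\Bigl|\frac1{\ell_x}-\frac1\kappa\Bigr|=O(\kappa^{-3/2}),\qquad
  \E\,\frac{(\ell_x-\kappa)^2}{\ell_x}=O(1).
\end{equation}
Also, if $L=\sum a_xr_x$ has variance $V$ and $|a_x|\le b$, then
$\E L^4\le3V^2+b^2V$. The Paley--Zygmund inequality gives
\begin{equation} \label{eq:PZ}
  \Prob\bigl(|L|\ge\tfrac12\sqrt V\bigr)\ge\frac{1}{2(3+b^2/V)}.
\end{equation}

\begin{lemma} \label{lem:loose}
  Every loose column $y$ satisfies $\Delta_{\partial y}\ge c\log d/d$, where
  $c=c(\delta)>0$.
\end{lemma}

\begin{proof}
  Fix $M$ and $t\in[d^{-1/2},1/2]$. Condition on the event $x_0:=M^{-1}(y)\in R$,
  which has probability $t$. Then $\pi(\partial y)=1$. Put
  $a_x=\one_{N(y)}(x)/d-s_{yM(x)}$. Since
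  $\ell_x-\kappa=\sum_{x':M(x')\in N(x)}r_{x'}$, expanding $1/\ell_x$ about
  $1/\kappa$ gives the identity
  \[
    \sigma(\partial y)-1=\frac1t\sum_xa_xr_x
    -\frac1{\kappa^2}\sum_{x\in N(y)}r_x(\ell_x-\kappa)
    +\sum_{x\in N(y)\cap R}\frac{(\ell_x-\kappa)^2}{\kappa^2\ell_x}.
  \]
  The last sum has mean $O(1/\kappa)$ by \eqref{eq:binomial}. The middle sum
  consists of $d^2$ products $r_xr_{x'}$. Those with $x=x'$ have total mean
  $O(\kappa)$. Of the others, those involving $x_0$ have total $L^2$-norm
  $O(\sqrt\kappa)$, and the rest have total $L^2$-norm $O(\kappa)$. Since also
  $|a_x|\le1/d$, we obtain
  \[
    \E\,|\sigma(\partial y)-1-L|=O(1/\kappa),\qquad
    L=\frac1t\sum_{x\ne x_0}a_xr_x.
  \]
  As $y$ is loose, $\|a\|_2\ge(1-\sqrt{1-\delta^2})/\sqrt d$. So $L$ has variance
  at least $\delta^4/(9\kappa)$, while its coefficients are at most $1/\kappa$ in
  absolute value. By \eqref{eq:PZ} and $\kappa\ge\sqrt d$, we have
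  $|\sigma(\partial y)-1|\ge\delta^2/(7\sqrt\kappa)$ with probability at least
  $1/7$. Removing the conditioning,
  $\E\,h(\pi(\partial y),\sigma(\partial y))\ge c't/\kappa=c'/d$ for some
  $c'=c'(\delta)>0$. Now integrate against $dt/t$.
\end{proof}

\begin{lemma} \label{lem:flux}
  Every block $C$ satisfies $\Delta_{\partial C}\ge c\log(1+\mu_C)$, where $c>0$
  is absolute.
\end{lemma}

\begin{proof}
  Write $\mu=\mu_C$ and $\nu=\max(\mu,1)$. Let $A$ and $B$ be the sets of rows
  and columns of $C$. For every vertex $v$ let $p_v=|N(v)\cap C|/d$, and for
  every column $y$ let $q_y=\frac1d\sum_{x\in N(y)}p_x$. Then
  \[
    \sum_x|p_x-\one_A(x)|=\sum_y|p_y-\one_B(y)|=\mu,\qquad|q_y-p_y|\le\mu/d.
  \]
  Call a vertex \emph{pure} if it meets at most $d/20$ edges of $\partial C$, and
  let $F$ be the set of edges of $\partial C$ with a pure end. At most
  $40\mu\le d/40$ vertices are impure. So at each vertex of $C$ at least half of
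  the edges of $\partial C$ lie in $F$, and $|F|\ge\mu d/2$. By
  Lemma~\ref{lem:blocks}(ii), every $xy\in F$ has $|p_y-p_x|\ge19/20-2/3$, and
  hence
  \begin{equation} \label{eq:steep}
    |q_y-p_x|\ge1/4.
  \end{equation}
  Call $M$ \emph{active} if $|M\cap F|>\mu/100$.

  \textbf{Case 1.} The matching $M$ is active with probability at most
  $\min(\mu,1)/100$. Let $\chi$ indicate that at most $\mu/100$ edges of
  $M\cap F$ have been exposed. Since $\chi$ is determined by the exposed values,
  \[
    \langle\chi\,\pi(F)\rangle=\E\min\bigl(|M\cap F|,\lfloor\mu/100\rfloor+1\bigr)
    \le\mu/50.
  \]
  Given $M$, the mean of $\sigma_{xy}$ at time $\tau_x$ is $\E(1/\ell_x)$ if
  $y=M(x)$, and $\E(1-1/\ell_x)/(d-1)$ otherwise. Both are at least $1/(2d)$. If
  $M$ is not active, then $\chi=1$ at all times. So
  $\langle\chi\,\sigma(F)\rangle\ge0.99\mu/4$, and
  \[
    \Delta_{\partial C}\ge h\bigl(\langle\chi\,\pi(F)\rangle,
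    \langle\chi\,\sigma(F)\rangle\bigr)\ge\mu/10.
  \]

  \textbf{Case 2.} The matching $M$ is active with probability more than
  $\min(\mu,1)/100$. Fix an active $M$, so that $|M\cap F|\ge\nu/100$. Fix
  $t\in[1/(4\nu),1/2]$; then $t\nu\ge1/4$ and $1/\kappa=O(\delta)$. It suffices
  to show that $\sum_{e\in\partial C}h(\pi_e,\sigma_e)$ has mean at least an
  absolute positive constant. Indeed, integration then bounds
  $\Delta_{\partial C}$ below by a constant times $\min(\mu,1)\log(2\nu)$.

  Under $\pi$, every row of $R$ and every column of $M(R)$ has total weight $1$.
  Under $\sigma$ the same holds for the rows. Therefore
  \[
    Q=|B\cap M(R)|-\sum_{y\in B}\sigma(\partial y)
  \]
  is the sum of $\pi_e-\sigma_e$ over the edges of $\partial C$ meeting $B$, minus
  the same sum over those meeting $A$. Since
  $h(a,b)\ge(a-b)^2/(2|a-b|+4b)$, the Cauchy--Schwarz inequality gives
  \begin{equation} \label{eq:Q}
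    \sum_{e\in\partial C}h(\pi_e,\sigma_e)\ge\frac{Q^2}{2|Q|+4\sigma(\partial C)}.
  \end{equation}
  By \eqref{eq:binomial}, $\E\,\sigma_e$ is $O(t/d)$ for $e\notin M$ and $O(1/d)$
  for $e\in M$. As $|M\cap\partial C|\le3d$, we get
  $\E\,\sigma(\partial C)=O(t\nu)$.

  For an edge $xy$ put $\xi_{xy}=\one_B(y)-p_x$. These numbers sum to zero at each
  row, and also over $M$. Using this, we can write $Q=L-E_1-E_2$, where
  \begin{gather*}
    L=\sum_x(q_{M(x)}-p_x)r_x,\qquad
    E_1=\frac1\kappa\sum_{xy\in E(H)}\xi_{xy}r_xr_{M^{-1}(y)},\\
    E_2=\sum_{x\in R}\ \sum_{y\in N(x)\cap M(R)}\xi_{xy}
    \Bigl(\frac1{\ell_x}-\frac1\kappa\Bigr).
  \end{gather*}
  We have $|\xi_e|\le1$, as well as
  \[
    \sum_e|\xi_e|=2d\sum_xp_x(1-p_x)\le2d\mu,\qquad\sum_{e\in M}|\xi_e|\le2|B|\le3d.
  \]
  So \eqref{eq:binomial} gives
  \[
    \E|E_2|=O\bigl((t^2d\mu+td)\kappa^{-3/2}\bigr)=O(\sqrt{\delta t\nu}).
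  \]
  The part of $E_1$ coming from edges outside $M$ has second moment
  $O(t^2d\mu/\kappa^2)=O(\delta)$. Since $r_x^2=(1-2t)r_x+t(1-t)$, the part coming
  from $M$ equals $\frac{1-2t}\kappa\sum_x\xi_{xM(x)}r_x$, which has second moment
  $O(1/\kappa)$. Thus $\E|Q-L|=O(\sqrt{\delta t\nu})$.

  By \eqref{eq:steep}, $L$ has variance at least $t\nu/3200$, and its
  coefficients are at most $1$ in absolute value. We apply \eqref{eq:PZ} to $L$,
  and Markov's inequality to $|Q-L|$ and $\sigma(\partial C)$. As $\delta$ is
  small, with probability at least an absolute positive constant we have both
  $|Q|\ge\sqrt{t\nu}/200$ and $\sigma(\partial C)=O(t\nu)$. The right side of
  \eqref{eq:Q} is then bounded away from zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{DD}]
  Take $\delta$ small in terms of $\eps$, let the $C_i$ be the blocks, and let $U$
  be the rest. All columns of $U$ are loose. The two classes of a block $C$ differ
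  in size by at most $\mu_C$. So $|U|$ is at most $\sum_C\mu_C$ plus twice the
  number of loose columns. Moreover $\mu\log d/d\le\log(1+\mu)$ for $0\le\mu\le d$.
  The theorem now follows from \eqref{eq:split} and Lemmas~\ref{lem:loose}
  and~\ref{lem:flux}.
\end{proof}

For the exact results we must also exclude blocks that are slightly too large.

\begin{definition}
  A \textbf{$K$-cell} is a set of $d$ rows and $d$ columns that induces $K_{d,d}$
  with at most $K$ edges removed.
\end{definition}

\begin{lemma} \label{lem:cellfree}
  For every $K_1$, if $K$ is large in terms of $K_1$ and $d$ is large in terms of
  $K$, then every $d$-regular bipartite graph $H$ with no $K$-cell has
  $\Delta(H)\ge K_1|V(H)|/d^2$.
\end{lemma}

\begin{proof}
  Let $\delta$ be a small absolute constant. In Theorem~\ref{DD}, each vertex of
  $U$ and each block with $|\partial C|>2K$ contributes at least $cK/d$. Blocks
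  have at most $3d$ vertices. So by \eqref{eq:split} it suffices to show that a
  block $C=A\cup B$ with $|\partial C|\le2K$ satisfies
  $\sum_{y\in B}\Delta_{\partial y}\ge c'\log d/d$ with $c'>0$ absolute.

  Counting edges gives $|A|=|B|\ge d$, and the inequality is strict because $C$ is
  not a $K$-cell. Any $y,y'\in B$ have $|N(y)\triangle N(y')|\le d/100$. Fix $M$
  and $t\in[d^{-1/2},1/2]$. For each $y\in B$ choose $x\in A\setminus N(y)$, and
  let $y'\ne M(x)$ be any neighbor of $x$ in $B$. This gives at least $d^2/2$
  pairs $(y,y')$.

  For such a pair, condition on $y,y'\in M(R)$, and reveal $R\setminus\{x\}$. By
  Chernoff's bound, with probability at least $1/2$ the following hold, whether or
  not $x\in R$:
  \begin{gather*}
    \kappa/2\le\ell_{x'}\le2\kappa\quad\text{for all }x'\in N(y)\cup N(y'),\\
    |R\cap(N(y)\triangle N(y'))|\le\kappa/50,\qquad|B\cap M(R)|\le2\kappa.
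  \end{gather*}
  Adding $x$ to $R$ then increases $\sigma(\partial y')-\sigma(\partial y)$ by at
  least $\frac1{2\kappa}-\frac\kappa{50}\cdot\frac4{\kappa^2}>\frac2{5\kappa}$. So
  for one of the two states of $x$, this difference has absolute value at least
  $1/(5\kappa)$. Each state has probability at least $t$.

  Put $h_y=h(\pi(\partial y),\sigma(\partial y))$. We have shown that, with
  probability at least $t^3/2$, both columns lie in $M(R)$,
  $|B\cap M(R)|\le2\kappa$, and $h_y+h_{y'}=\Omega(\kappa^{-2})$. For a given $R$,
  a column belongs to at most $4\kappa$ pairs for which this occurs. Hence
  $\E\sum_{y\in B}h_y=\Omega(d^2t^3/\kappa^3)=\Omega(1/d)$, and we integrate
  against $dt/t$.
\end{proof}

\section{Proof of Theorems~\ref{AA} and~\ref{BB}} \label{sec:exact}

As in \cite{HK22}, we pass to bipartite graphs by the device of Alon and
Friedland. The \textbf{double cover} of $G$ has vertex set $V(G)\times\{1,2\}$ and
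edges $(u,1)(v,2)$ for $uv\in E(G)$.

\begin{lemma}[Alon--Friedland \cite{AF08}] \label{lem:cover}
  If $H$ is the double cover of $G$, then $\PM(G)^2\le\PM(H)$.
\end{lemma}

We also need a linearized form of Theorem~\ref{thm:KL}. Let $w_p=(p!)^{1/p}$, and
put
\[
  w=w_d,\qquad\gamma=\log(w_d/w_{d-1}),\qquad z=\sqrt{we^{-\gamma d}}.
\]
Then $(d-1)\gamma=\log(d/w)$, so Stirling's formula gives, for large $d$,
\begin{equation} \label{eq:gamma}
  \gamma=\frac1d-\frac{\log d}{2d^2}+O(d^{-2}),\qquad e^\gamma\le1+\frac1d,\qquad
  ze^{\gamma d}\ge\sqrt d.
\end{equation}
The sequence $\log w_p=\int_0^1\E\log(1+\mathrm{Bin}(p-1,t))\,dt$ is concave, so
$w_p\le we^{\gamma(p-d)}$ for all $p\ge1$. By Theorem~\ref{thm:KL}, every graph
$F$, whatever its degrees, satisfies
\begin{equation} \label{eq:linear}
  \PM(F)\le z^{|V(F)|}e^{\gamma|E(F)|}.
\end{equation}
From now on we identify a vertex set with the subgraph it induces.

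\begin{proof}[Proof of Theorem~\ref{BB}]
  Let $K\ge j$ be given by Lemma~\ref{lem:cellfree} for $K_1=2j+2$. We call
  $K$-cells simply cells, and write $\lambda=\lambda_{d,j}$. Implicit constants may
  depend on $k$.

  Let $H$ be the double cover of $G$, with $n$ large. A nonempty set
  $X\subseteq V(H)$ with $|X|<2n$ projects to a proper subset of $V(G)$, so
  $|\partial X|\ge k$. In a $d$-regular bipartite graph, the numbers of edges
  leaving $X$ at rows and at columns differ by a multiple of $d$. So every cut
  with fewer than $d$ edges is even, and
  \begin{equation} \label{eq:cuts}
    |\partial X|\ge2j\qquad\text{whenever }0<|X|<2n.
  \end{equation}

  Distinct cells are disjoint. Indeed, two intersecting cells share at least
  $d-2K$ vertices in each class, and a vertex lying in only one of them would send
  at least $d-3K>2K$ edges into the other. Let $W$ be the set of vertices in no
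  cell. If $Z$ consists of $s\le K$ rows and $s$ columns of a cell $C$, then
  \begin{equation} \label{eq:ratio}
    \frac{\PM(C-Z)}{\PM(C)}=\frac{1+O(s/d)}{d^s}\le\Bigl(\frac2d\Bigr)^s.
  \end{equation}

  \textbf{Step 1.} We remove $W$, by showing that
  \begin{equation} \label{eq:removeW}
    \PM(H)\le\lambda^{|W|/(2d)}e^{-|W|/d^2}\PM(H-W).
  \end{equation}
  For $u\in W$ let $a_u$ be the number of neighbors of $u$ outside $W$, and put
  $b=\sum_ua_u$. Let $Z\subseteq W$ be a set of vertices with $a_u\ge1$. By
  \eqref{eq:linear},
  \[
    \PM(W-Z)\le w^{|W|/2}e^{-\gamma b/2}z^{-|Z|}.
  \]
  For a second bound, take copies of $W$ indexed by $\{0,1\}^d$. Join two copies
  of $u$ if their indices differ in exactly one coordinate, and this is one of the
  first $a_u$ coordinates. The new graph is $d$-regular and bipartite. Vertices in
  different copies have at most two common neighbors, so a cell of the new graph
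  would lie in one copy of $W$. Hence there is no cell. Matching the copies of $Z$
  along the first coordinate, we find at least $\PM(W-Z)^{2^d}$ perfect matchings.
  So Lemma~\ref{lem:cellfree} gives $\PM(W-Z)\le w^{|W|/2}e^{-K_1|W|/d^2}$. We
  take the geometric mean of the two bounds and use
  $\lambda\ge D(d,j)\ge w^de^{-2j/d}$ to get
  \begin{equation} \label{eq:WZ}
    \PM(W-Z)\le\lambda^{|W|/(2d)}e^{-|W|/d^2}e^{-\gamma b/4}z^{-|Z|/2}.
  \end{equation}

  Contract $W$ and each cell to a node, and delete loops. A perfect matching of
  $H$ becomes a multigraph with even degrees. Let $\Gamma$ be the edge set of the
  component of $W$. Suppose that $\Gamma$ covers the set $Z$ in $W$, and $2s_C$
  vertices in the cell $C$. By \eqref{eq:ratio}, the number of perfect matchings
  with this $\Gamma$ is at most
  \[
    \PM(W-Z)\,\PM(H-W)\prod_C(2/d)^{s_C}.
  \]
  An Euler tour splits $\Gamma$ into $|Z|/2$ trails that meet $W$ exactly at their
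  ends. Give the weight $z^{-1}(2/d)^i$ to a trail that makes $i\ge1$ visits to
  cells. There are at most $b(2K)^i$ such trails, so the total weight of all
  trails is $O(bd^{-3/2})$. Consequently
  \[
    \sum_\Gamma z^{-|Z|/2}\prod_C(2/d)^{s_C}\le\exp\bigl(O(bd^{-3/2})\bigr)
    \le e^{\gamma b/4}.
  \]
  Together with \eqref{eq:WZ}, this proves \eqref{eq:removeW}.

  \textbf{Step 2.} We write $\log\PM(H-W)$ as a sum of local terms. A
  \emph{polymer} is a nonempty matching $P$ of edges between distinct cells that
  covers equally many rows and columns of each cell, and is connected when the
  cells are contracted. Its weight is
  \[
    \prod_C\frac{\PM(C-V(P))}{\PM(C)}\le(2/d)^{|P|}.
  \]
  Then $\PM(H-W)=\Xi\prod_C\PM(C)$, where $\Xi$ is the sum of the products of
  weights over all families of polymers no two of which meet a common cell.

  The number of polymers of size $i$ meeting a given cell is at most $O(1)^i$. So
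  for large $d$ the cluster expansion theorem of Koteck\'y and Preiss \cite{KP86}
  (see also \cite[Chapter~5]{FV17}) gives the following. A \emph{cluster} is a
  nonempty multiset of polymers whose union is connected after contraction, and
  its size is the sum of their sizes. We have $\log\Xi=\sum_X\Phi(X)$, summed over
  clusters $X$. Here $\Phi(X)$ is the product of the weights in $X$ times a
  coefficient that depends only on the multiplicities and on which polymers share
  a cell, and that equals $1$ for a single polymer. Moreover, for some $K_2=O(1)$,
  \begin{equation} \label{eq:tail}
    \sum_{X\text{ meets }C,\ \operatorname{size}(X)\ge i}|\Phi(X)|\le(K_2/d)^i
  \end{equation}
  for every cell $C$. (For \eqref{eq:tail}, apply the convergence criterion to the
  weights multiplied by $(d/K_2)^{|P|}$.)

  Share each $\Phi(X)$ equally among the cells that $X$ meets. Let $f(C)$ be
  $\log\PM(C)$ plus the share of $C$, so that $\log\PM(H-W)=\sum_Cf(C)$. Define
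  $g(C)$ in the same way using only clusters of size at most $3$. These are single
  polymers, with two edges on two cells or three edges on three cells. Let $f^*$
  and $g^*$ be the corresponding values in the version of $L_{d,j}$ with $t$
  ranging over $\mathbb Z$. By \eqref{eq:tail},
  $\log\PM(L_{d,j}(m))=mf^*+o(1)$ as $m\to\infty$. So $f^*=\log\lambda$ by
  Proposition~\ref{prop:ladder}(ii), and the last assertion of the theorem
  follows.

  \textbf{Step 3.} We compare $g(C)$ with $g^*$. Let $r_C$ be the number of edges
  missing from $C$. Then $|\partial C|=2r_C$, so $r_C\ge j$ by \eqref{eq:cuts}.
  Call $C$ \emph{standard} if its missing edges form a matching of size $j$, and
  it is joined to each of two other cells by $j$ edges, of which
  $\lfloor j/2\rfloor$ or $\lceil j/2\rceil$ start at rows of $C$. Call a standard
  cell \emph{perfect} if the two ends of each missing edge are joined to different
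  cells. We assign each cell to the first of the following cases that applies.
  \begin{enumerate}[label=(\alph*)]
    \item We have $r_C>j$. Since $g(C)=\log d!-r_C/d+O(d^{-2})$, it follows that
      $g(C)\le g^*-1/(2d)$.
    \item The cell $C$ is adjacent to a cell of type (a). Then
      $g(C)\le g^*+O(d^{-2})$.
    \item The cell $C$ is not standard. Let $p$ be the number of pairs of missing
      edges with a common end, and let $q$ be the number of two-edge polymers
      meeting $C$. Inclusion--exclusion and \eqref{eq:ratio} give
      \begin{equation} \label{eq:second}
        g(C)=g^*-\frac{p+\lfloor j^2/4\rfloor-q/2}{d^2}+O(d^{-3}).
      \end{equation}
      If $C$ is joined to $C'$ by $e_{C'}$ edges, then $e_{C'}\le j$ by
      \eqref{eq:cuts} applied to $C\cup C'$. Also $\sum e_{C'}\le2j$. Since
      $\lfloor e^2/4\rfloor/e$ is strictly increasing on the positive integers,
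      \[
        q\le\sum_{C'}\lfloor e_{C'}^2/4\rfloor\le2\lfloor j^2/4\rfloor.
      \]
      Equality throughout, together with $p=0$, would make $C$ standard. So
      $g(C)\le g^*-1/(3d^2)$.
    \item The cell $C$ is adjacent to a cell that is not standard. Formula
      \eqref{eq:second} gives $g(C)\le g^*+O(d^{-3})$.
    \item The cell $C$ and both its neighbors are standard. These three cells do
      not form a triangle, by \eqref{eq:cuts}. Each of the two-edge polymers at
      $C$ has weight at most $(D(d-1,j-2)/D(d,j))^2$, which is its weight in
      $L_{d,j}$. So $g(C)\le g^*$. If $C$ is not perfect, one of these polymers
      covers both ends of a missing edge of $C$. One factor $D(d-1,j-2)$ is then
      replaced by $D(d-1,j-1)$, which is $1-1/d+O(d^{-2})$ times as large. In that
      case $g(C)\le g^*-1/(3d^3)$.
  \end{enumerate}
  A cell is adjacent to at most $2K$ cells, and all cells that are not standard
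  have type (a), (b) or (c). So the losses in (a) and (c) absorb the errors in (b)
  and (d). If $I$ is the number of cells that are not perfect, we obtain
  \[
    \sum_C(g(C)-g^*)\le-\frac{I}{4d^3}.
  \]

  \textbf{Step 4.} We bound the larger clusters. Along a path of perfect cells,
  following alternately the edges between cells and the missing edges produces $j$
  threads. Each thread always leaves a cell at a row, or always at a column. Hence
  the path is isomorphic to a segment of $L_{d,j}$.

  Suppose that the nearest cell to $C$ that is not perfect is at distance $i$ in
  the graph of cells. By \eqref{eq:tail}, $f(C)-g(C)$ differs from $f^*-g^*$ by at
  most $2(K_2/d)^{\max(4,i)}$. There are at most $(2K)^iI$ such cells $C$, so these
  errors sum to $O(I/d^4)$. The remaining cells lie in components of $H$ that are
  cycles of perfect cells. By \eqref{eq:cuts} each such cycle has length at least
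  $n/d$, so by \eqref{eq:tail} their errors sum to $o(1)$ as $n\to\infty$.
  Combining this with Steps 1--3,
  \begin{equation} \label{eq:final}
    \log\PM(H)\le\frac{2n}d\log\lambda-\frac{|W|}{d^2}-\frac{I}{5d^3}+o(1).
  \end{equation}
  The theorem follows from Lemma~\ref{lem:cover}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{AA}]
  Take $k=3$ and $n=dm$ above, and suppose that $\PM(G)\ge\PM(L_{d,2}(m))$. For
  large $m$, inequality \eqref{eq:final} forces $W=\emptyset$ and $I=0$. So every
  component of $H$ is a cycle of perfect cells. It has one thread in each
  direction, and is therefore a graph $L_{d,2}(m')$.

  If $G$ is bipartite, then $H$ consists of two copies of $G$, and
  $G\cong L_{d,2}(m)$. Otherwise $H\cong L_{d,2}(2m)$. As $|\beta|<1$, we have
  \[
    \alpha^{2m}+\beta^{2m}+2(d-2)^{2m}<\bigl(\alpha^m+\beta^m+2(d-2)^m\bigr)^2.
  \]
  By Lemma~\ref{lem:cover} and Proposition~\ref{prop:ladder}(ii), this gives
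  $\PM(G)<\PM(L_{d,2}(m))$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{CC}} \label{sec:bessel}

When $k$ is comparable to $d$, the edges between blocks are no longer a small
perturbation. We treat them by Fourier analysis, and handle the vertices outside
the blocks with the following extension of \eqref{eq:linear}.

\begin{lemma} \label{lem:monomers}
  For large $d$, every graph $F$ and all real numbers $a_v\ge0$ satisfy
  \[
    \sum_{Z\subseteq V(F)}\PM(F-Z)\prod_{v\in Z}\frac{a_v}{\sqrt d}
    \le z^{|V(F)|}e^{\gamma|E(F)|}e^{a/d},\qquad a=\sum_va_v.
  \]
\end{lemma}

\begin{proof}
  We may assume $a>0$. Both sides are multiplicative over disjoint unions. So
  after replacing $F$ by many copies of itself, we may assume $a_ua_v\le a$ for all
  $u,v$. Put $P_i=\sum_{|Z|=i}\PM(F-Z)\prod_{v\in Z}a_v$. Take two copies of $F$,
  and join $u$ in the first to $v$ in the second with probability $a_ua_v/a$,
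  independently for all pairs. The number $Y$ of new edges satisfies
  $\E\,e^{\gamma Y}\le\exp(a(e^\gamma-1))\le e^{a/d}$. Taking expectations in
  \eqref{eq:linear},
  \[
    \sum_iP_i^2\,\frac{i!}{a^i}\le\bigl(z^{|V(F)|}e^{\gamma|E(F)|}\bigr)^2e^{a/d}.
  \]
  By the Cauchy--Schwarz inequality, $(\sum_iP_id^{-i/2})^2$ is at most $e^{a/d}$
  times the left side.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{CC}]
  The lower bound on $\Lambda_{d,k}$ is Proposition~\ref{prop:ladder}. For the
  upper bound, put $j=\min(\lceil k/2\rceil,d/2)$ and $J=j/d$. Then
  $\psi(J)\sim\psi(\lceil k/2\rceil/d)$ and $J/2\le\psi(J)\le J$. Fix a small
  $\eps>0$. Implicit constants may depend on $\eps$, and $o(\cdot)$ refers to
  $d\to\infty$, uniformly in $k$ and in the graph.

  Let $G$ be $k$-connected and $d$-regular on $2n\ge2d$ vertices, and let $H$ be
  its double cover. Projecting to $G$ shows that every nonempty set of at most $n$
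  vertices of $H$ has at least $k$ neighbors outside itself. Put $N_0=2n/d$ and
  $\Theta=JN_0$. By Lemma~\ref{lem:cover} it suffices to prove
  \begin{equation} \label{eq:goal}
    \Delta(H)\ge\psi(J)\bigl((1-6\eps)N_0-3\bigr)-o(\Theta).
  \end{equation}
  We may therefore assume $\Delta(H)\le\Theta$.

  \textbf{Step 1.} We clean up the partition of Theorem~\ref{DD}. We have
  $|U|=o(d\Theta)$. At most $\eps\Theta$ blocks have $\mu_C>e^{1/(c\eps)}$; discard
  them. The others satisfy $\mu_C=O(1)$ and $\sum\mu_C=O(\Theta)$. From each of
  these discard the vertices with more than $d^{3/4}$ neighbors outside it, of
  which there are at most $\mu_Cd^{1/4}$. From now on, blocks are the trimmed sets,
  and $\mu_C$ keeps its old value. Let $N$ be the number of blocks, and let $W$ be
  the set of vertices outside them. Then
  \begin{equation} \label{eq:sizes}
    |W|\le4\eps jN_0,\qquad(1-2\eps)N_0\le N\le2N_0.
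  \end{equation}
  For $v\in C$ let $b_v$ be the number of neighbors of $v$ outside $C$. Then
  \begin{equation} \label{eq:bv}
    \sum_{v\in C}b_v=O(\mu_Cd^{5/4}),\qquad\sum_{v\in C}b_v^2=O(\mu_Cd^{7/4}).
  \end{equation}

  \textbf{Step 2.} We bound $\PM(H)$ by an integral. For $u\in W$ let $a_{uC}$ be
  the number of neighbors of $u$ in $C$, and let $a_u=\sum_Ca_{uC}$. Let $e(C,C')$
  be the number of edges between distinct blocks $C$ and $C'$, and put
  \[
    g_{CC'}=e(C,C')+\sum_{u\in W,\ a_u>0}\frac{a_{uC}a_{uC'}}{a_u}.
  \]
  Let the angles $\theta_C$ be independent and uniform. We claim that
  \begin{equation} \label{eq:XY}
    e^{-\Delta(H)}\le e^{o(\Theta)}\,\E\exp\Bigl(-\frac1d\sum_{\{C,C'\}}
    g_{CC'}\bigl(1-\cos(\theta_C-\theta_{C'})\bigr)\Bigr).
  \end{equation}

  Deleting a set $Z$ from a block $C$ removes at least
  $\sum_{v\in Z}(d-b_v)-|Z|^2/4$ edges. So \eqref{eq:gamma} and \eqref{eq:linear}
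  give
  \[
    \PM(C-Z)\le z^{|C|}e^{\gamma|E(C)|}\,e^{|Z|^2/(4d)}
    \prod_{v\in Z}\frac{e^{b_v/d}}{\sqrt d}.
  \]
  Considering separately $|Z|\le\sqrt d$ and $\sqrt d<|Z|\le3d$, we see that
  \[
    e^{|Z|^2/(4d)}\le e^{|Z|/\sqrt d}+e^{-\sqrt d}e^{2|Z|}.
  \]
  We expand the product of these bounds over all blocks, and let $\mathcal S$ be
  the set of blocks for which the second term is taken. For $v\in C$ put
  $\omega_v=e^{b_v/d+2}$ if $C\in\mathcal S$, and
  $\omega_v=e^{b_v/d+1/\sqrt d}$ otherwise.

  Call an edge \emph{external} if it leaves a block, and let $b$ be the number of
  external edges. We count perfect matchings by their sets of external edges. Such
  a set must leave equally many rows and columns in each block. As all terms are
  nonnegative, we may allow a vertex of a block to be used several times, counting
  it with multiplicity. Put $\zeta_v=\omega_ve^{\mathrm i\theta_C}$ for a row $v$
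  of $C$, and $\zeta_v=\omega_ve^{-\mathrm i\theta_C}$ for a column. For $u\in W$
  put $\eta_u=\sum_{v\in N(u)\setminus W}\zeta_v$. The weighted sum over the
  admissible sets is then a Fourier coefficient of
  \[
    \prod_{vv'}\Bigl(1+\frac{\zeta_v\zeta_{v'}}d\Bigr)\cdot
    \sum_{Z\subseteq W}\PM(W-Z)\prod_{u\in Z}\frac{\eta_u}{\sqrt d},
  \]
  where $vv'$ runs over the edges between distinct blocks. We bound the
  coefficient by the mean absolute value. We apply
  $|1+\zeta|\le\exp(\operatorname{Re}\zeta+|\zeta|^2/2)$ to the first factor and
  Lemma~\ref{lem:monomers} to the second. The powers of $z$ and $e^\gamma$
  multiply to $w^{2n}e^{-\gamma b}$, so
  \[
    e^{-\Delta(H)}\le\sum_{\mathcal S}e^{-|\mathcal S|\sqrt d}\,
    \E\exp\Bigl(-\gamma b+O\Bigl(\frac b{d^2}\Bigr)
    +\frac1d\sum_{vv'}\operatorname{Re}\zeta_v\zeta_{v'}
    +\frac1d\sum_{u\in W}|\eta_u|\Bigr).
  \]

  By \eqref{eq:bv} we have $b\log d/d^2=o(\Theta)$, so we may replace $\gamma$ by
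  $1/d$ and drop the $O$-term. Replacing every $\omega_v$ by $1$ changes the
  exponent by
  \[
    O\Bigl(\frac1d\sum_vb_v(\omega_v-1)\Bigr)=o(\Theta)+O(|\mathcal S|d^{1/4}).
  \]
  The sum over $\mathcal S$ then contributes at most
  $(1+e^{-\sqrt d/2})^N=e^{o(\Theta)}$. Finally, when all $\omega_v$ equal $1$ and
  $a_u>0$,
  \[
    |\eta_u|\le\frac{a_u}2+\frac{|\eta_u|^2}{2a_u}
    =a_u-\sum_{\{C,C'\}}\frac{a_{uC}a_{uC'}}{a_u}
    \bigl(1-\cos(\theta_C-\theta_{C'})\bigr).
  \]
  Since $b=\sum_{\{C,C'\}}e(C,C')+\sum_ua_u$, this proves \eqref{eq:XY}.

  \textbf{Step 3.} We use the connectivity. Let $\mathcal P$ be a partition of the
  set of blocks, and let $g(\mathcal P)$ be the sum of $g_{CC'}$ over pairs in
  different classes. Regard a class $X$ as a vertex set. Let $a_{uX}$ be the number
  of neighbors of $u$ in $X$, and let $e_X$ be the number of edges from $X$ to
  other classes. Put
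  \[
    \phi(X)=e_X+\sum_{u\in W}\min(a_{uX},2).
  \]
  For each $u$ with $a_u>0$ we have
  \[
    \sum_Xa_{uX}\Bigl(1-\frac{a_{uX}}{a_u}\Bigr)\ge a_u-\max_Xa_{uX}
    \ge\sum_X\min(a_{uX},2)-2.
  \]
  Hence $2g(\mathcal P)\ge\sum_X\phi(X)-2|W|$.

  If $|X|\le n$, then $X$ has at least $k$ neighbors outside itself, so
  $\phi(X)\ge k$. In fact $\phi(X)\ge2j$. Otherwise $\phi(X)=k$, with $k$ odd and
  $k<d$. Every $a_{uX}$ is then at most $1$, so $|\partial X|=k$. But cuts of $H$
  with fewer than $d$ edges are even. At most three classes have more than $n$
  vertices, and so
  \[
    g(\mathcal P)\ge j(|\mathcal P|-3)-|W|.
  \]

  \textbf{Step 4.} We decompose $g$ into forests. Consider the convex combinations
  $\sum_F\alpha_F\one_F$ of forests $F$ on the set of blocks that are at most $g/j$
  in every coordinate. By Edmonds' min--max theorem for polymatroids \cite{Edm70},
  applied to the graphic matroid, the largest possible value of
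  $\sum_F\alpha_F|F|$ is
  \[
    \min_{\mathcal P}\bigl(N-|\mathcal P|+g(\mathcal P)/j\bigr)
    \ge N-3-|W|/j\ge(1-6\eps)N_0-3,
  \]
  where we used \eqref{eq:sizes}. Along the edges of a forest, the differences
  $\theta_C-\theta_{C'}$ are independent and uniform. So by H\"older's inequality
  the expectation in \eqref{eq:XY} is at most
  \[
    \prod_F\biggl(\E\prod_{CC'\in F}e^{-J(1-\cos(\theta_C-\theta_{C'}))}\biggr)^{\alpha_F}
    =\exp\Bigl(-\psi(J)\sum_F\alpha_F|F|\Bigr).
  \]
  This gives \eqref{eq:goal}, and the theorem is proved.
\end{proof}

\end{document}
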